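\documentclass[12pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Haus}{\mathcal{H}^d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pmin}{\varphi_{\min}}
\newcommand{\pmax}{\varphi_{\max}}
\newcommand{\infobox}[2]{\par\medskip\noindent
  \fbox{\parbox{\dimexpr\textwidth-3mm\relax}{\textbf{\underline{#1}} #2}}\par\medskip}

\begin{document}

\title{Tangent Space and Dimension Estimation \\ with One Gram Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
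Lim, Oberhauser and Nanda proved that Local PCA recovers the tangent spaces and the dimension $d$ of a compact submanifold from a noisy, non-uniform sample, under explicit conditions on the radius and the sample size. We give a short proof of their theorems, under weaker conditions. The local covariance is read off a single Gram matrix of size $d+1$, whose expectation is bounded by integrating over two flat disks. Apart from textbook facts, the proof uses only Federer's inequality for the reach and the matrix Chernoff inequality.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the number of noisy samples that local principal component analysis (Local PCA) needs in order to find the tangent spaces and the dimension of a manifold. Lim, Oberhauser and Nanda \cite{LON} gave explicit bounds that allow a non-uniform density and arbitrary bounded noise, and that hold at many sample points at once. Their proof transports the local distribution to a flat disk in five steps, converts the Wasserstein cost into a covariance error, estimates the mean and the second moment separately, and ends with two spectral perturbation theorems.

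We replace this chain by one observation. A variance is the least mean square of an affine function with prescribed slope, and squares are non-negative. So we may discard mass near the edge of a neighbourhood to get a lower bound, and fill it in to get an upper bound, without moving it anywhere. The estimators and the model are those of \cite{LON}.

\infobox{Estimators from Local PCA.}{
For a finite family $\mathbf z=(z_1,\ldots,z_N)$ in $\RR^D$ with mean $\bar z$, put $\hat\Sigma[\mathbf z]=\frac1N\sum_j(z_j-\bar z)(z_j-\bar z)^\top$. Given a sample $X_1,\ldots,X_m$ and a radius $r>0$, the \emph{neighbours} of $X_i$ are the $X_j$ with $j\ne i$ and $\|X_j-X_i\|<r$. Let $\hat\Sigma_i$ be their covariance matrix, with eigenvalues $\lambda_1\ge\cdots\ge\lambda_D$.

\smallskip
The \emph{tangent space estimator} $\widehat T_i$ is spanned by orthonormal eigenvectors for $\lambda_1,\ldots,\lambda_d$. The \emph{dimension estimator} $\hat d_i$ with threshold $\eta$ is the least $k$ such that $\lambda_{k+1}+\cdots+\lambda_D\le\eta\tr\hat\Sigma_i$.}

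\infobox{Setup.}{
Let $M\subset\RR^D$ be a smooth compact submanifold without boundary, of dimension $1\le d<D$ and reach $\tau$. Let $Z\in M$ be a random point whose law $\mu_0$ has density $\varphi$ with respect to the Hausdorff measure $\Haus$. We assume that $\varphi$ is $\alpha$-Lipschitz for the geodesic distance, with minimum $\pmin>0$. The noise $Y$ satisfies $\|Y\|\le s<\tau$ and may depend on $Z$ in any way. We observe $X_j=Z_j+Y_j$ for $j=1,\ldots,m$, where $m\ge3$ and the $(Z_j,Y_j)$ are independent copies of $(Z,Y)$. The law of $X_j$ is $\mu$, and $T_i$ is the tangent space of $M$ at its nearest point to $X_i$.}

Write $\omega_d$ for the volume of the unit $d$-ball and $\measuredangle$ for the largest principal angle. Given $\varrho,\delta>0$, put
\[
\ell=\bigg(\frac{d+2}{\tau}+\frac{\alpha}{\pmin}\bigg)^{-1},\qquad
L=\log\frac{2(d+1)\varrho m}{\delta}.
\]
At scales well below the length $\ell$, the manifold is nearly flat and the density is nearly constant.

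\infobox{Main Results.}{
\begin{thmA}[Tangent Space Estimation]
For $0<\theta\le\pi/2$,
\[
\sqrt{2\tau s}\le r\le S_1\ \text{ and }\ mr^d\ge S_2
\implies
\Prob\Big(\max_{i\le\varrho m}\measuredangle(\widehat T_i,T_i)\le\theta\Big)\ge1-\delta,
\]
where
\[
S_1=\min\bigg(\frac{\ell}{80},\ \frac{\tau\sin\theta}{3\sqrt{d+2}}\bigg),\qquad
S_2=\frac{16000\,(d+2)L}{\omega_d\pmin}.
\]
\end{thmA}
\begin{thmB}[Intrinsic Dimension Estimation]
For $0<\eta<1/(2d+2)$,
\[
\sqrt{2\tau s}\le r\le S_1\ \text{ and }\ mr^d\ge S_2
\implies
\Prob\big(\hat d_i=d\text{ for all }i\le\varrho m\big)\ge1-\delta,
\]
where $S_1=\min(\ell/80,\ \tau\sqrt\eta/4)$ and $S_2$ is as in Theorem A.
\end{thmB}}

\textbf{Remarks.} Both results come from a covariance estimate, Theorem \ref{main}. These three statements imply Theorems A, B and 5.3 of \cite{LON} with the original constants, including the versions in which a local average $\Phi$ replaces $\pmin$. The Appendix checks this. It also records two corrections without which the printed statements are false: a factor $\tau$ in the bound on $r$, and a lower bound on a logarithm. Both are already present in the proofs of \cite{LON}.

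The shorter argument gives better bounds. Here $S_2$ does not depend on $\theta$, $\eta$ or $D$, and its factor $d+2$ replaces $(d+2)^3/\sin^2\theta$ in Theorem A and $(d+2)^2D^2(1+\eta^{-1})^2$ in Theorem B.

\subsection{Structure of the paper}

Section \ref{sec2} states the concentration inequality. Section \ref{sec3} shows that a well-conditioned Gram matrix determines the covariance (Proposition \ref{gramcov}). Section \ref{sec4} shows that the expected Gram matrix of a neighbourhood is well conditioned (Proposition \ref{flat}). Section \ref{sec5} puts these together. The Appendix is needed only for the comparison with \cite{LON}.

\subsection{Related works}

The closest work is \cite{LON}, which contains the only earlier proof of the full statements that we know. We keep its first two steps, which remove the noise and project to the tangent space, and its use of an inner and an outer disk. None of its results is assumed.

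\textbf{Tangent space estimation.} Arias-Castro, Lerman and Zhang \cite{ALZ} compare local covariances with those of a disk through total variation, for uniform densities. Aamari and Levrard \cite{AL18,AL19} obtain optimal rates for non-uniform densities and bounded noise, with unspecified constants. The idea behind our last step, that the neighbours lie in a thin slab and are well spread along it, is used there and in \cite[Appendix G]{AtL}.

\textbf{Dimension estimation.} Counting large local eigenvalues goes back to Fukunaga and Olsen \cite{FO}. Recently Choi \cite{Choi} proved consistency for repeated observations with Gaussian noise. That work applies the matrix Bernstein inequality to augmented first and second moments, and treats centring and changes of membership in the neighbourhood by separate estimates.

\textbf{Concentration inequality.} We use the matrix Chernoff inequality of Tropp \cite{Tropp} as Cohen, Davenport and Leviatan \cite{CDL} do in least squares approximation: to compare empirical and true mean squares on a finite-dimensional space of functions. Matrix Chernoff bounds have been applied to the tangential block in Local PCA in \cite{TVF,MN}. What we add is the use of affine functions, cut off to the neighbourhood, in both the geometric and the probabilistic step. One two-sided bound then controls the number of neighbours, their mean and their covariance together.

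\textbf{Other techniques.} Lemma \ref{chart} is a standard kind of statement; compare \cite[Sections 5 and 6]{NSW}. We include a proof. The last step of Proposition \ref{gramcov} is a finite version of \cite[Proposition 3.3]{LON}.

\section{Estimation of Gram matrices}\label{sec2}

All the probability we need is in the following theorem. Here $A\preceq B$ means that $B-A$ is positive semidefinite.

\begin{thm}[Matrix Chernoff {\cite[Theorem 1.1]{Tropp}}]\label{chernoff}
Let $\xi_1,\ldots,\xi_n$ be independent copies of a random vector $\xi\in\RR^k$ with $\|\xi\|^2\le R$ and $aI\preceq\EE\,\xi\xi^\top\preceq bI$, where $a>0$. For $0<t<1$, we have
\[
(1-t)na\,I\preceq\sum_{j=1}^n\xi_j\xi_j^\top\preceq(1+t)nb\,I
\]
except with probability at most $2k\exp\big(-t^2na/(3R)\big)$.
\end{thm}

This is the cited theorem after the usual simplification $e^{\pm t}/(1\pm t)^{1\pm t}\le e^{-t^2/3}$.

\section{From the Gram matrix to the covariance matrix}\label{sec3}

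In this section $T\subset\RR^D$ is a $d$-dimensional subspace and $P$ is the orthogonal projection onto it. For $w\in T$, define
\[
\psi(w)=\big(1,\sqrt{d+2}\,w\big)\in\RR\oplus T\cong\RR^{d+1}.
\]

\begin{prop}\label{gramcov}
Let $z_1,\ldots,z_N\in\RR^D$ and $w_1,\ldots,w_N\in T$ satisfy $\|z_j-w_j\|\le h$, and let each family lie in a ball of radius $3/2$. Suppose that $G=\sum_j\psi(w_j)\psi(w_j)^\top$ satisfies $\gamma I\preceq G\preceq K\gamma I$ for some $\gamma>0$. Then $N\ge1$ and
\[
\big\|(d+2)\hat\Sigma[\mathbf z]-P\big\|\le K-1+3(d+2)h .
\]
\end{prop}

\begin{proof}
Let $q(c,v)=\sum_j\big(c+\sqrt{d+2}\,\langle v,w_j\rangle\big)^2$ be the quadratic form of $G$. Then $N=q(1,0)>0$, and for a unit vector $v\in T$,
\[
(d+2)\,v^\top\hat\Sigma[\mathbf w]v=\frac{\min_{c\in\RR}q(c,v)}{q(1,0)}.
\]
We have $q(c,v)\ge\gamma$ for every $c$, and $q(0,v)\le K\gamma$. So the numerator and the denominator both lie in $[\gamma,K\gamma]$, and the ratio lies in $[1/K,K]$. Since $\hat\Sigma[\mathbf w]$ and $P$ vanish on $T^\perp$, this gives $\|(d+2)\hat\Sigma[\mathbf w]-P\|\le K-1$.

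Now take a unit vector $v\in\RR^D$ and a uniformly random index $J$, and put $A=\langle v,z_J\rangle$ and $B=\langle v,w_J\rangle$. The standard deviations of $A-B$ and $A+B$ are at most $h$ and $3$. By Cauchy--Schwarz, $|\Var A-\Var B|=|\operatorname{Cov}(A-B,A+B)|\le3h$. Hence $\|\hat\Sigma[\mathbf z]-\hat\Sigma[\mathbf w]\|\le3h$.
\end{proof}

\section{Gram matrix bound for flattening a measure on a manifold}\label{sec4}

The aim of this section is Proposition \ref{flat}, which bounds the expected Gram matrix from both sides. Positivity of $\varphi$ is not used here. The reach enters through one inequality.

\begin{thm}[Federer {\cite[Theorem 4.18]{Fed}}]
For all $q,q'\in M$,
\begin{equation}\label{federer}
\operatorname{dist}(q'-q,\,T_qM)\le\frac{\|q'-q\|^2}{2\tau}.
\end{equation}
\end{thm}

The acceleration of a unit speed geodesic is normal to $M$, so letting $q'\to q$ along the geodesic shows that it has norm at most $1/\tau$. Integrating twice,
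\begin{equation}\label{geodesic}
\|\exp_q(v)-q-v\|\le\frac{\|v\|^2}{2\tau}\qquad(v\in T_qM).
\end{equation}

Fix $p\in M$ and a radius with $\sqrt{2\tau s}\le r\le\tau/60$. We translate and rescale so that $p=0$ and $r=1$. This divides the lengths $s,\tau,\ell$ by $r$, and multiplies $\varphi$ by $r^d$ and $\alpha$ by $r^{d+1}$. In these units,
\[
\rho:=1/\tau\le1/60,\qquad s\le\rho/2 .
\]
Let $P$ be the orthogonal projection onto $T=T_0M$, let $P^\perp=I-P$, and let $\Delta_t$ be the open disk of radius $t$ about $0$ in $T$. By \eqref{federer}, $\|P^\perp q\|\le\rho\|q\|^2/2$ for all $q\in M$.

\begin{lem}\label{chart}
Each $y\in\Delta_{3/2}$ is the projection of exactly one point $g(y)$ of $U=M\cap\Ball_2(0)$, and the map $g$ is $(1+\rho)$-Lipschitz. For every Borel set $A\subset\Delta_{3/2}$,
\begin{equation}\label{density}
(\varphi(0)-2\alpha)\,\Haus(A)\le\mu_0(g(A))\le(\varphi(0)+2\alpha)(1+\rho)^d\,\Haus(A).
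\end{equation}
\end{lem}

\begin{proof}
Let $q\in U$, and let $v\in T_qM$ have norm $2$. Since $\|\exp_q(v)\|\le4$, \eqref{geodesic} gives
\[
\|P^\perp v\|\le\|P^\perp\exp_q(v)\|+\|P^\perp q\|+2\rho\le8\rho+2\rho+2\rho .
\]
Thus $\|P^\perp v\|\le6\rho\|v\|$ on all of $T_qM$. A chord $e=q'-q$ of $U$ has length at most $4$, so by \eqref{federer} it is within $2\rho\|e\|$ of its projection to $T_qM$. Therefore $\|P^\perp e\|\le8\rho\|e\|$, and
\[
\|Pe\|\ge\sqrt{1-64\rho^2}\,\|e\|\ge\|e\|/(1+\rho).
\]
So $P|_U$ is injective, with a $(1+\rho)$-Lipschitz inverse.

As $P$ is injective on each $T_qM$ with $q\in U$, the set $P(U)$ is open in $T$. Points of $\overline U\setminus U$ have norm $2$, so their projections have norm at least $2-2\rho>3/2$. Hence $P(U)\cap\Delta_{3/2}=P(\overline U)\cap\Delta_{3/2}$ is open and closed in $\Delta_{3/2}$. It contains $0$, so it is the whole disk.

The Lipschitz bounds for $P$ and $g$ give $\Haus(A)\le\Haus(g(A))\le(1+\rho)^d\Haus(A)$. The path $t\mapsto g(ty)$ joins $0$ to $g(y)$ in $M$ and has length at most $2$, so $|\varphi(g(y))-\varphi(0)|\le2\alpha$. This proves \eqref{density}.
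\end{proof}

\begin{prop}\label{flat}
Let $x\in\RR^D$ with $\|x\|\le s$. Let $E$ be the event $Z+Y\in\Ball_1(x)$, and put $W=PZ$ and $\xi=\mathbf 1_E\,\psi(W)$. On $E$ we have $\|W\|\le1+\rho$ and $\|Z+Y-W\|\le2\rho$. Moreover,
\[
\omega_d(\varphi(0)-2\alpha)(1-2\rho)^{d+2}\,I
\preceq\EE\,\xi\xi^\top\preceq
\omega_d(\varphi(0)+2\alpha)(1+\rho)^{2d+2}\,I .
\]
\end{prop}

\begin{proof}
Whatever the noise is, $\|Y-x\|\le\rho$, and so
\[
\|Z\|<1-\rho\implies E\implies\|Z\|<1+\rho .
\]
On $E$ this gives $\|W\|\le1+\rho$ and $\|Z+Y-W\|\le\rho/2+\rho(1+\rho)^2/2\le2\rho$. Since $(1+\rho)(1-2\rho)\le1-\rho$, it also gives, by Lemma \ref{chart},
\[
\{Z\in g(\Delta_{1-2\rho})\}\subset E\subset\{Z\in g(\Delta_{1+\rho})\}.
\]
Take a unit vector $(c,v)\in\RR\oplus T$ and put $f(y)=c+\sqrt{d+2}\,\langle v,y\rangle$. The value of the quadratic form of $\EE\,\xi\xi^\top$ at $(c,v)$ is $\EE[\mathbf 1_Ef(W)^2]$. Because $f^2\ge0$, the two inclusions and \eqref{density} yield
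\[
(\varphi(0)-2\alpha)\int_{\Delta_{1-2\rho}}f^2
\le\EE[\mathbf 1_Ef(W)^2]\le
(\varphi(0)+2\alpha)(1+\rho)^d\int_{\Delta_{1+\rho}}f^2 .
\]
On $\Delta_t$ a coordinate has mean $0$ and mean square $t^2/(d+2)$. Hence $\int_{\Delta_t}f^2=\omega_dt^d(c^2+t^2\|v\|^2)$, which lies between $\omega_dt^d$ and $\omega_dt^{d+2}$. The claim follows. (The lower bound is trivial if $\varphi(0)<2\alpha$.)
\end{proof}

\section{Tangent space and dimension estimation}\label{sec5}

We now combine Theorem \ref{chernoff} with Propositions \ref{gramcov} and \ref{flat}. Let $P_i$ be the orthogonal projection onto $T_i$, and let $P_i^\perp=I-P_i$.

\begin{thm}\label{main}
Let $0<\epsilon\le1$, and suppose that
\[
\sqrt{2\tau s}\le r\le\frac{\epsilon\ell}{20}
\quad\text{and}\quad
mr^d\ge\frac{1000\,(d+2)L}{\omega_d\pmin\epsilon^2}.
\]
Then, with probability at least $1-\delta$, every $X_i$ with $i\le\varrho m$ has a neighbour and satisfies
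\[
\bigg\|\frac{d+2}{r^2}\hat\Sigma_i-P_i\bigg\|\le\epsilon
\quad\text{and}\quad
\tr(P_i^\perp\hat\Sigma_i)\le\frac{4r^4}{\tau^2}.
\]
\end{thm}

\begin{proof}
Fix $i$ and condition on $X_i=x$. Let $p$ be the nearest point of $M$ to $x$, so that $\|x-p\|\le s$, and use the units of Section \ref{sec4}. With $t=\epsilon/10$, the upper bound on $r$ reads
\[
(d+2)\rho+\alpha/\pmin\le t/2 .
\]
In particular $\rho\le1/60$. Put $\beta=\omega_d\varphi(0)$. Proposition \ref{flat} gives
\[
(1-t)\beta I\preceq\EE\,\xi\xi^\top\preceq e^t\beta I,
\qquad
\|\xi\|^2\le1+(d+2)(1+\rho)^2\le\tfrac32(d+2).
\]
The $m-1$ pairs $(Z_j,Y_j)$ with $j\ne i$ give independent copies $\xi_j$ of $\xi$. Their Gram matrix $G=\sum_{j\ne i}\xi_j\xi_j^\top$ is the sum of $\psi(PZ_j)\psi(PZ_j)^\top$ over the neighbours $X_j$ of $X_i$. By Theorem \ref{chernoff}, it is positive definite with condition number at most
\[
K=\frac{(1+t)e^t}{(1-t)^2}\le\frac1{(1-t)^4}\le\frac1{1-4t}\le1+\frac{2\epsilon}3,
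\]
except with probability at most
\[
2(d+1)\exp\bigg(-\frac{t^2(m-1)(1-t)\beta}{\frac92(d+2)}\bigg)
\le2(d+1)\exp\bigg(-\frac{\epsilon^2m\,\omega_d\pmin}{1000(d+2)}\bigg)
\le\frac{\delta}{\varrho m}.
\]
Here we used $m-1\ge m/2$ and $1-t\ge9/10$.

Outside this exceptional event, apply Proposition \ref{gramcov} to the neighbours $z_j=X_j$, with $w_j=PZ_j$ and $h=2\rho$:
\[
\|(d+2)\hat\Sigma_i-P\|\le\tfrac23\epsilon+6(d+2)\rho\le\tfrac23\epsilon+\tfrac3{10}\epsilon\le\epsilon .
\]
Also $\tr(P^\perp\hat\Sigma_i)$ is at most the average of $\|P^\perp z_j\|^2=\|P^\perp(z_j-w_j)\|^2\le4\rho^2$. Undo the rescaling, integrate over $x$, and take a union bound over $i\le\varrho m$.
\end{proof}

\subsection{Proof of Theorem A}

The hypotheses allow $\epsilon=1/4$ in Theorem \ref{main}. On the event it provides, the min-max principle applied to $T_i$ gives
\begin{equation}\label{two}
\lambda_d\ge\frac{3r^2}{4(d+2)},\qquad
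\tr(P_i^\perp\hat\Sigma_i)\le\frac{4r^4}{\tau^2}
\end{equation}
for each $i\le\varrho m$. Every unit vector $v\in\widehat T_i$ satisfies $\lambda_d\,vv^\top\preceq\hat\Sigma_i$, so
\[
\|P_i^\perp v\|^2\le\frac{\tr(P_i^\perp\hat\Sigma_i)}{\lambda_d}
\le\frac{16(d+2)r^2}{3\tau^2}\le\sin^2\theta .
\]
The maximum of $\|P_i^\perp v\|$ over such $v$ is $\sin\measuredangle(\widehat T_i,T_i)$. \qed

\subsection{Proof of Theorem B}

Again \eqref{two} holds for all $i\le\varrho m$ with probability at least $1-\delta$. The neighbours lie in a ball of radius $r$, so $r^2\ge\tr\hat\Sigma_i\ge d\lambda_d\ge r^2/4$. First,
\[
\lambda_d\ge\frac{3r^2}{4(d+2)}\ge\frac{r^2}{2d+2}>\eta\tr\hat\Sigma_i,
\]
so $\hat d_i\ge d$. Second, the sum of the $D-d$ smallest eigenvalues is at most the trace over any subspace of dimension $D-d$. Hence
\[
\lambda_{d+1}+\cdots+\lambda_D\le\tr(P_i^\perp\hat\Sigma_i)
\le\frac{4r^4}{\tau^2}\le\frac{\eta r^2}4\le\eta\tr\hat\Sigma_i,
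\]
so $\hat d_i\le d$. \qed

\section{Appendix}

\subsection{Notations and conventions}

Norms are Euclidean for vectors and operator norms for matrices. The ball $\Ball_r(x)\subset\RR^D$ is open, and $\pmax$ is the maximum of $\varphi$. Put $\Lambda=\log(14D\varrho/\delta)$. We read the statements of \cite{LON} with two corrections.

\begin{enumerate}
\item Their Theorems A and B print an upper bound on $r$, while their proofs derive that bound for $r/\tau$. We use the latter, which covers the printed version when $\tau\ge1$. The printed version fails for small $\tau$. Indeed its bound is invariant under rescaling, so it allows a noiseless uniform circle of diameter less than $r$. Then $\widehat T_1$ is independent of $T_1$, and $\hat d_1=2$ with high probability for large $m$.

\item We take $\Lambda\ge1$, which holds whenever $\varrho\ge\delta/10$. Their proof needs $(4D+2)\varrho>\delta$ in order to apply their Lemma 6.6, and this implies $\Lambda\ge1$. Some such condition is necessary: if $\Lambda\le0$, their sample size condition is empty, and for $s=0$ the radius can be so small that there are no neighbours.
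\end{enumerate}

\subsection{Recovering the original statements}

All three statements in \cite{LON} assume $r\ge\sqrt{2\tau s}$, as ours do. Their sample size conditions fail for $m=2$, so taking $m\ge3$ loses nothing. Since $d+1\le D$ and $\Lambda,\log m\ge1$,
\begin{equation}\label{logs}
L\le\Lambda+\log m-1\le\Lambda\log m .
\end{equation}

\textbf{Theorem A of \cite{LON}.} The remaining hypotheses are
\[
\frac r\tau\le\frac{\sin\theta}{(d+2)^{3/2}}\,\frac{\pmin}{928d\pmax+192\alpha\tau},
\qquad
\frac{mr^d}{\log m}\ge\frac{18574(d+2)^3\Lambda}{\omega_d\pmin\sin^2\theta}.
\]
As $928d\ge192(d+2)$, the first gives $r\le\ell\sin\theta/(192(d+2)^{3/2})$. This is at most our $S_1$, because $\ell\le\tau$. By \eqref{logs}, the second gives $mr^d\ge S_2$.

\medskip
\textbf{Theorem B of \cite{LON}.} The remaining hypotheses are $\eta<1/(2D)$ and
\begin{gather*}
\frac r\tau\le\frac1{(d+2)D(1+\eta^{-1})}\,\frac{\pmin}{1392d\pmax+288\alpha\tau},\\
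\frac{mr^d}{\log m}\ge\frac{41791(d+2)^2D^2(1+\eta^{-1})^2\Lambda}{\omega_d\pmin}.
\end{gather*}
In the same way, they give $\eta<1/(2d+2)$, $r\le\eta\ell/288\le S_1$ and $mr^d\ge S_2$.

\medskip
\textbf{Theorem 5.3 of \cite{LON}.} Its conclusion is the first inequality of Theorem \ref{main}. It does not assume $\pmin>0$. Its remaining hypotheses are $0<\epsilon<2$ and
\begin{gather*}
\frac r\tau\le\frac{\epsilon}{16(d+2)Q_2},\qquad
\frac m{\log m}\ge\frac{4642(d+2)^2\Lambda}{u_0\epsilon^2},\\
\text{where}\quad Q_2=\frac72+8\sqrt2\,d+\frac{\frac{27}2d\pmax+6\alpha\tau}{\Phi},\qquad
u_0=\inf_{x\in\operatorname{supp}\mu}\mu(\Ball_r(x)).
\end{gather*}
Here $\Phi>0$ is the infimum over base points $p\in M$ of $\mu_0(g(\Delta_{r_-}))/(\omega_dr_-^d)$, where $g$ is the local inverse of the tangent projection at $p$ and $r_-=r(1-r^2/4\tau^2)-2s$.

Use the units of Section \ref{sec4}, with $p$ a minimiser of $\varphi$. Since $Q_2\ge3(d+2)+6\alpha\tau/\Phi$,
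\begin{equation}\label{small}
(d+2)\rho+\frac{2\alpha}{\Phi}\le\frac{\epsilon}{144}<\frac1{72}.
\end{equation}
By \eqref{density}, $\Phi\le e^{1/72}(\pmin+\Phi/72)$, and so $\Phi\le2\pmin$. In particular $\pmin>0$. Hence $p\in\operatorname{supp}\mu_0$, and some $x\in\operatorname{supp}\mu$ lies within distance $s$ of $p$. The first diagonal entry of $\EE\,\xi\xi^\top$ is $\mu(\Ball_1(x))$, so Proposition \ref{flat} gives
\[
u_0\le\omega_d\pmin\big(1+\tfrac1{36}\big)e^{1/36}\le2\omega_d\pmin .
\]
Returning to the original units and using \eqref{logs} and \eqref{small}, we obtain
\[
r\le\frac{\epsilon\ell}{144},\qquad
mr^d\ge\frac{6963\,(d+2)L}{\omega_d\pmin\epsilon^2}.
\]
So Theorem \ref{main} applies, even with $\epsilon/2$ in place of $\epsilon$.

Finally, the versions of Theorems A and B with $\Phi$ in \cite{LON} use the hypotheses of their Theorem 5.3 with $\epsilon=\sin\theta/(2\sqrt{d+2})$ and $\epsilon=1/(3D(1+\eta^{-1}))$ respectively. For these values, the last display implies $r\le S_1$ and $mr^d\ge S_2$ in our Theorems A and B.

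\end{document}
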